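\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[inner=3cm,outer=3cm,top=2.75cm,bottom=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[HOMOGENEOUS VARIETIES OF PICARD RANK ONE]{A SHORT PROOF OF THE CLASSIFICATION OF PROJECTIVE HOMOGENEOUS VARIETIES OF PICARD RANK ONE}
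\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Projective homogeneous variety, parabolic subgroup scheme, root system}
\subjclass[2020]{Primary 14M17; Secondary 14L15, 17B22}

\begin{abstract}
By a theorem of Maccan, a projective homogeneous variety with Picard group $\Z$ is a flag variety, apart from one $G_2$-variety in characteristic two. We give a short proof. The analysis by Dynkin type is replaced by one observation: if the stabilizer is nonreduced, then the short roots missing from its Lie algebra add up to zero, and since they are all negative there are none. This breaks down only for $G_2$ in characteristic two, where a single bracket then determines the exceptions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$. A projective variety over $k$ is \emph{homogeneous} if its automorphisms permute its $k$-points transitively. The basic examples are the quotients $G/P$, where $G$ is semisimple and $P$ is a subgroup scheme containing a Borel subgroup. If $p=0$ then $P$ is reduced, and the quotients with Picard group $\Z$ are the flag varieties $G/P^\alpha$, where $P^\alpha$ is the maximal reduced parabolic subgroup attached to a simple root $\alpha$.

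If $p>0$, nonreduced stabilizers appear. Wenzel \cite{Wenzel} and Haboush and Lauritzen \cite{HL} classified them when $p\geq 5$ or $G$ is simply laced. Sopkina \cite{Sopkina} described all connected subgroup schemes containing a maximal torus by means of functions on the root system. The explicit list in Picard rank one for $p=2,3$ is due to Maccan \cite{Maccan1}, who discovered two exotic subgroups of $G_2$ in characteristic two. Write $\alpha_1$ and $\alpha_2$ for the short and the long simple root of $G_2$, and $(U_\gamma)_1$ for the Frobenius kernel of the root subgroup $U_\gamma$. The two subgroups are
\[
P_{\fh}=\langle P^{\alpha_1},\,(U_{-2\alpha_1-\alpha_2})_1\rangle
\quad\text{and}\quad
P_{\fl}=\langle P^{\alpha_1},\,(U_{-\alpha_1})_1,\,(U_{-\alpha_1-\alpha_2})_1\rangle ,
\]
where the brackets denote the smallest closed subgroup scheme containing the given ones. The purpose of this paper is to give a short proof of her main theorem.

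\begin{maintheorem}[{\cite[Theorem 1]{Maccan1}}]
\label{main}
Let $X$ be a homogeneous projective variety over $k$ with $\Pic X\simeq\Z$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $X\simeq G/P^\alpha$ for a simple adjoint group $G$ and a simple root $\alpha$;
\item $p=2$ and $X\simeq G_2/P_{\fl}$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{Maccan1} treats the types $B_n$, $C_n$, $F_4$ and $G_2$ one at a time, and subdivides each according to $\alpha$. It relies on matrix models, on lists of roots, and on the very special isogeny of \cite[Section 7.1]{CGP}. The later papers \cite{Maccan2,Maccan3,BMS} build on the result, and we know of no other proof.

We keep the starting point of \cite{Maccan1}: write $X=G/P$ with a faithful action, and show that if $P$ is nonreduced then $\Lie P$ is too large. The new step is the following. If $P_{\red}=P^\alpha\neq P$, then $\Lie P$ contains the root spaces of two opposite roots $\pm\beta$ outside the Levi subgroup. Except for $G_2$ in characteristic two, the set of short roots missing from $\Lie P$ is then stable under the reflection $s_\beta$. It is also stable under the Weyl group of the Levi subgroup. Together these reflections fix no nonzero vector, so the missing short roots add up to zero. But they are all negative, so there are none. The same argument, applied to long roots, controls the thickness of $P$ and replaces the matrix computations in type $G_2$.

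The paper is divided into three parts. Section \ref{sec1} contains the notation and two elementary lemmas, and Section \ref{sec2} proves Theorem \ref{main}. Section \ref{sec3} is not needed for that proof. It recovers two complements from \cite{Maccan1}: case (ii) does occur and is disjoint from case (i), and the subgroups $P$ themselves can be listed. No result on nonreduced parabolic subgroups is assumed. Besides textbook facts on algebraic groups \cite{Milne} and root systems \cite{Bourbaki}, we use only Chevalley's formula \eqref{chevalley} and the six-dimensional representation of $G_2$ in characteristic two.

\section{Preliminary work on root subgroups}
\label{sec1}

\subsection{Setting and notation}
\label{notation}

We assume $p>0$ unless otherwise stated. Subgroups, stabilizers, kernels and intersections are scheme-theoretic, and an action is \emph{faithful} if its kernel is the trivial group scheme. The kernel of the $m$-th iterated Frobenius morphism $F^m\colon G\to G^{(m)}$ is denoted $G_m$.

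Let $G\supset B\supset T$ be a simple group of any isogeny type, a Borel subgroup and a maximal torus. We write:
\begin{itemize}
\item $\Phi\supset\Delta$ for the roots and the simple roots, the roots of $B$ being positive, and $B^-$ for the opposite Borel subgroup;
\item $W$ for the Weyl group, $(\,,\,)$ for an invariant scalar product, and $s_\beta$ for the reflection in a root $\beta$;
\item $\Phi_<$ and $\Phi_>$ for the sets of short and of long roots, all roots being long if $G$ is simply laced;
\item $u_\gamma\colon\Ga\to U_\gamma$ for the root homomorphisms attached to a Chevalley basis, and $X_\gamma=du_\gamma(1)$ for the corresponding vectors of $\fg=\Lie G$.
\end{itemize}

Fix $\alpha\in\Delta$, and let $P^\alpha$ be generated by $B$ and the $U_{-\delta}$ with $\delta\in\Delta\setminus\{\alpha\}$. Let $P$ be a subgroup with $P_{\red}=P^\alpha$, and put $\fp=\Lie P$. The roots which do not occur in $P^\alpha$ form the set
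\[
\Gamma=\{\gamma\in\Phi : \text{the coefficient of $\alpha$ in $\gamma$ is negative}\},
\]
which has $\dim G/P$ elements. For each root length there is an antidominant root. It involves every simple root, because the Dynkin diagram is connected, so it lies in $\Gamma$.

For $\gamma\in\Gamma$, the subgroup $P\cap U_\gamma$ of $\Ga$ has a single point. It is therefore defined by $t^{q_\gamma}=0$, where $q_\gamma\geq 1$ is a power of $p$. For $\gamma\notin\Gamma$ we set $q_\gamma=\infty$. Up to notation, this is the numerical function of \cite{Wenzel}. Since $\fp$ is $T$-stable,
\[
\fp=\Lie T\oplus\bigoplus_{\gamma\in S}kX_\gamma,
\qquad\text{where } S=\{\gamma\in\Phi : q_\gamma>1\}.
\]
The set $S$ contains $\Phi\setminus\Gamma$, and $P$ is reduced if and only if $S\cap\Gamma=\emptyset$. Moreover $S$ is stable under $s_\delta$ for $\delta\in\Delta\setminus\{\alpha\}$, since these reflections have representatives in $P^\alpha$.

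\subsection{Root strings}
\label{strings}

Given a root $\beta$, the roots other than $\pm\beta$ are partitioned into \emph{$\beta$-strings}, the maximal sequences of roots $\gamma_0,\dots,\gamma_n$ with $\gamma_i=\gamma_0+i\beta$. We recall from \cite[VI, \S1.3]{Bourbaki} that $n\leq3$ and $\langle\gamma_i,\beta^\vee\rangle=2i-n$, so that $s_\beta\gamma_i=\gamma_{n-i}$. If $n\geq2$, then $\beta$ is short, the two ends of the string are long and its other terms are short. The value $n=3$ occurs only in type $G_2$. Chevalley's formula \cite[Sections 4.3 and 4.4]{Carter} reads
\begin{equation}
\label{chevalley}
\Ad(u_\beta(t))\,X_{\gamma_i}=\sum_{j=i}^n\pm\binom{j}{i}\,t^{j-i}X_{\gamma_j}.
\end{equation}
In particular $[X_\beta,X_{\gamma_i}]=\pm(i+1)X_{\gamma_{i+1}}$ for $i<n$.

\begin{lemma}
\label{move}
Let $\gamma_0,\dots,\gamma_n$ be a $\beta$-string and let $i<j\leq n$. If $\gamma_i\in S$, if $j-i<q_\beta$ and if $p$ does not divide $\binom{j}{i}$, then $\gamma_j\in S$.
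\end{lemma}

\begin{proof}
Let $R=k[t]/(t^{j-i+1})$. Then $u_\beta(t)$ belongs to $P(R)$, so it preserves $\fp\otimes R$. Hence the coefficient of $t^{j-i}$ in \eqref{chevalley} lies in $\fp$.
\end{proof}

\subsection{The tangent space at the base point}

The next lemma is a weak form of the structure theory in \cite[Theorem 10]{Wenzel} and \cite{HL}. It has a direct proof.

\begin{lemma}
\label{tangent}
Let $o$ be the base point of $G/P$.
\begin{enumerate}[(a)]
\item The weights of $T$ in $T_o(G/P)$ are the $q_\gamma\gamma$ for $\gamma\in\Gamma$, each with multiplicity one.
\item The group $P$ is generated by $P^\alpha$ and the subgroups $P\cap U_\gamma$ for $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\gamma\in\Gamma$, the orbit $U_\gamma\cdot o\simeq U_\gamma/(P\cap U_\gamma)=\Spec k[t^{q_\gamma}]$ is a smooth, locally closed, $T$-stable curve. Its tangent line at $o$ has weight $q_\gamma\gamma$. These weights are distinct, as no two elements of $\Gamma$ are proportional, and there are $\dim G/P$ of them. Since $G/P$ is smooth, its tangent space is the direct sum of these lines.

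(b) Let $P'\subset P$ be the subgroup so generated. Then $P'\cap U_\gamma=P\cap U_\gamma$, so the projection $G/P'\to G/P$ identifies the $U_\gamma$-orbits of the two base points. By the proof of (a), applied to $P'$ and to $P$, its differential at the base point is bijective. The fibre $P/P'$ thus has one point and zero tangent space, which means that $P'=P$.
\end{proof}

\section{Case of Picard rank one}
\label{sec2}

Theorem \ref{main} will be deduced from the following statement on subgroups.

\begin{theorem}
\label{subgroups}
Let $G$ be simple and let $P$ be a nonreduced subgroup with $P_{\red}=P^\alpha$. If $G$ acts faithfully on $G/P$, then $p=2$, the group $G$ is of type $G_2$, and $P$ is equal to $P_{\fh}$ or to $P_{\fl}$.
\end{theorem}

\subsection{Reductions}

The passage from varieties to subgroups is standard. We include it for completeness.

\begin{lemma}
\label{reduction}
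Let $p\geq0$, and let $X$ be a homogeneous projective variety with $\Pic X\simeq\Z$. Then $X\simeq G/P$, where $G$ is simple adjoint and acts faithfully, and $P_{\red}=P^\alpha$ for some simple root $\alpha$.
\end{lemma}

\begin{proof}
Embed $X$ in $\proj^N$ by a complete linear system. Every automorphism of $X$ fixes the ample generator of $\Pic X$, so it comes from $\PGL_{N+1}$. Thus the stabilizer of $X$ in $\PGL_{N+1}$ acts transitively. So does its reduced identity component, because $X$ is irreducible. Dividing by the kernel, we get a faithful and transitive action of a smooth connected affine group $G$. By Borel's fixed point theorem, $X\simeq G/P$ where $P$ contains a Borel subgroup.

A normal subgroup of $G$ contained in $P$ acts trivially, and is therefore trivial. Applying this to the radical and then to the centre, we see that $G$ is semisimple and adjoint.

Choose $\alpha$ with $P_{\red}\subset P^\alpha$, and a subgroup $Q\supset P$ with $Q_{\red}=P^\alpha$. If $p=0$ take $Q=P^\alpha$; if $p>0$ take $Q=G_mP^\alpha$, with $m$ so large that $F^m(P)$ is reduced. Since $\Pic X\simeq\Z$, the nonconstant morphism $X\to G/Q$ pulls ample line bundles back to ample ones. It is therefore finite, and $P_{\red}=P^\alpha$. Finally, a simple factor of $G$ not having $\alpha$ as a root would lie in $P$. So $G$ is simple.
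\end{proof}

\subsection{All types at once}

We return to the notation of Subsection \ref{notation}. It is classical that the sum of the roots in $\Gamma$ is orthogonal to the roots of the Levi subgroup. The key lemma is the same remark with one more reflection.

\begin{lemma}
\label{sum}
Let $\Omega\subset\Phi$ be stable under $W$ and let $\beta\in\Gamma$. If $S\cap\Omega$ is stable under $s_\beta$, then $\Omega\subset S$.
\end{lemma}

\begin{proof}
The set $\Omega\setminus S$ is stable under $s_\beta$ and under $s_\delta$ for all $\delta\in\Delta\setminus\{\alpha\}$. The sum of its elements is thus orthogonal to $\beta$ and to $\Delta\setminus\{\alpha\}$. These roots span the same space as $\Phi$, so the sum is zero. As $\Omega\setminus S$ consists of negative roots, it is empty.
\end{proof}

\begin{proposition}
\label{key}
Let $\beta\in S\cap\Gamma$.
\begin{enumerate}[(a)]
\item If $\beta$ is long, then $S=\Phi$.
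\item If $q_\beta\geq4$, then $S=\Phi$.
\item Unless $G$ is of type $G_2$ and $p=2$, we have $\Phi_<\subset S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma\in S$; we ask whether $s_\beta\gamma\in S$. This is clear if $\gamma=\pm\beta$ or $(\gamma,\beta)=0$. Otherwise choose $\beta'\in\{\beta,-\beta\}$ with $(\gamma,\beta')<0$. Since $q_{-\beta}=\infty$, we have $q_{\beta'}\geq q_\beta\geq2$. In the $\beta'$-string through $\gamma$ we have $\gamma=\gamma_i$ and $s_\beta\gamma=\gamma_j$, with $i<j$ and $i+j=n\leq3$. This leaves three possibilities, to which we apply Lemma \ref{move}:
\begin{enumerate}[(1)]
\item $(i,j)=(0,1)$. Then $s_\beta\gamma\in S$.
\item $(i,j)=(0,2)$ or $(0,3)$. Here $\beta$ is short and $\gamma$ is long. If $q_\beta\geq4$, then $s_\beta\gamma\in S$.
\item $(i,j)=(1,2)$. Here $\beta$ and $\gamma$ are short and $G$ is of type $G_2$. If $p\neq2$, then $s_\beta\gamma\in S$.
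\end{enumerate}

In (a) only case (1) occurs, so Lemma \ref{sum} applies with $\Omega=\Phi$. In (b), cases (1) and (2) show that it applies with $\Omega=\Phi_>$. Then $S\cap\Gamma$ contains the antidominant long root, and we conclude by (a). In (c), cases (1) and (3) show that it applies with $\Omega=\Phi_<$.
\end{proof}

The next lemma takes the place of the very special isogeny.

\begin{lemma}
\label{faithful}
Assume that $G$ acts faithfully on $G/P$. Then $S\neq\Phi$. If there are two root lengths, then moreover $\Phi_<\not\subset S$.
\end{lemma}

\begin{proof}
If the $G$-orbit of some $x\in\fg$ is contained in $\fp$, then the vector field induced by $x$ vanishes at every point of $G/P$, so $x=0$ by faithfulness. In particular $S\neq\Phi$.

Suppose that $\emptyset\neq\Phi_<\subset S$. Let $\gamma$ be the antidominant short root and let $\beta$ be any negative root, so that $(\gamma,\beta)\geq0$. For $j\geq2$ we have $\|\gamma+j\beta\|^2\geq5\|\gamma\|^2$, so $\gamma+j\beta$ is not a weight of $\fg$. Hence
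\[
\Ad(u_\beta(t))\,X_\gamma=X_\gamma+t\,[X_\beta,X_\gamma].
\]
If this bracket is nonzero, then $\gamma+\beta$ is a root, strictly longer than $\beta$. So $\beta$ is short, the bracket lies in $\fp$, and $\gamma+\beta$ is a long root in $S\cap\Gamma$. By Proposition \ref{key}(a), this contradicts $S\neq\Phi$.

All these brackets therefore vanish, and the line $kX_\gamma$ is stable under $B^-$. Since $\fp$ is stable under $B$, it contains $\Ad(BB^-)X_\gamma$. As $BB^-$ is dense in $G$, it contains the whole orbit of $X_\gamma$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroups}, first part]
As $P$ is nonreduced, there is a root $\beta\in S\cap\Gamma$. We have $S\neq\Phi$ by Lemma \ref{faithful}, so $\beta$ is short by Proposition \ref{key}(a). There are thus two root lengths, and Lemma \ref{faithful} gives $\Phi_<\not\subset S$. By Proposition \ref{key}(c), the group $G$ is of type $G_2$ and $p=2$.
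\end{proof}

\subsection{Type $G_2$}

In this subsection $G$ is of type $G_2$ and $p=2$. The positive short roots are $\alpha_1$, $\alpha_1+\alpha_2$ and $2\alpha_1+\alpha_2$. The reflection $s_{\alpha_2}$ exchanges the first two and fixes the third, while $s_{\alpha_1}$ exchanges the last two. Formula \eqref{chevalley}, for the $(-\alpha_1)$-string starting at $-\alpha_2$, gives
\begin{align}
\label{two}
[X_{-\alpha_1},X_{-\alpha_1-\alpha_2}]&=\pm2X_{-2\alpha_1-\alpha_2}=0,\\
\label{three}
[X_{-\alpha_1},X_{-2\alpha_1-\alpha_2}]&=\pm3X_{-3\alpha_1-\alpha_2}\neq0.
\end{align}
Since a faithful action has $S\neq\Phi$, the following proposition completes the proof of Theorem \ref{subgroups}.

\begin{proposition}
\label{G2}
Let $P$ be nonreduced, with $P_{\red}=P^\alpha$ and $S\neq\Phi$. Then $\alpha=\alpha_1$, we have $q_\gamma=2$ for all $\gamma\in S\cap\Gamma$, and one of the following holds:
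\begin{itemize}
\item $S\cap\Gamma=\{-2\alpha_1-\alpha_2\}$ and $P=P_{\fh}$;
\item $S\cap\Gamma=\{-\alpha_1,\,-\alpha_1-\alpha_2\}$ and $P=P_{\fl}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{key}(a) and (b), the nonempty set $S\cap\Gamma$ consists of short roots $\gamma$ with $q_\gamma=2$. The long root $-3\alpha_1-\alpha_2$ lies in $\Gamma$ for both choices of $\alpha$, so it is not in $S$. By \eqref{three}, the roots $-\alpha_1$ and $-2\alpha_1-\alpha_2$ are not both in $S$.

If $\alpha=\alpha_2$, then $-\alpha_1\in S$. So $S$ contains neither $-2\alpha_1-\alpha_2$ nor its image $-\alpha_1-\alpha_2$ under $s_{\alpha_1}$. These are the only short roots in $\Gamma$, a contradiction.

Hence $\alpha=\alpha_1$, and stability under $s_{\alpha_2}$ leaves only the two sets in the statement. For $\gamma\in\Gamma$, the group $P\cap U_\gamma$ is $(U_\gamma)_1$ if $\gamma\in S$ and is trivial otherwise. By Lemma \ref{tangent}(b), we get $P=P_{\fh}$ in the first case and $P=P_{\fl}$ in the second.
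\end{proof}

We identify $G/P_{\fh}$ by means of the same representation as in \cite{Maccan1}. The group $G$ acts on the split octonions, with weights the six short roots, once each, and zero twice \cite[Section 2.3]{SV}. Since $p=2$, the unit $e$ lies in its orthogonal hyperplane $e^\perp$. So $M=e^\perp/ke$ is a $G$-module of dimension six whose weights are the short roots.

\begin{lemma}
\label{P5}
The variety $G/P_{\fh}$ is isomorphic to $\proj^5$.
\end{lemma}

\begin{proof}
Let $\omega=2\alpha_1+\alpha_2$, and let $P$ be the stabilizer of the weight line $M_\omega$. It contains $P^{\alpha_1}$, because $\omega$ is the highest weight of $M$ and is fixed by $s_{\alpha_2}$. The element $[X_{\alpha_1},X_{-\alpha_1}]$ acts on $M_\omega$ by $\langle\omega,\alpha_1^\vee\rangle=1$, so $X_{-\alpha_1}M_\omega\neq0$. Thus $P_{\red}=P^{\alpha_1}$ and $-\alpha_1\notin S$. On the other hand $-\omega\in S$, because $X_{-\omega}M_\omega\subset M_0=0$. Proposition \ref{G2} now gives $P=P_{\fh}$. So $G/P_{\fh}$ is a closed orbit of dimension five in the space $\proj^5$ of lines in $M$, and is therefore the whole space.
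\end{proof}

\subsection{End of classification}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X\simeq G/P$ as in Lemma \ref{reduction}. If $P$ is reduced, which is automatic when $p=0$, we are in case (i). Otherwise, by Theorem \ref{subgroups}, we have $p=2$ and $X$ is isomorphic to $G_2/P_{\fh}$ or to $G_2/P_{\fl}$. The first variety is $\proj^5$ by Lemma \ref{P5}, and falls under case (i) for the group $\PGL_6$. The second is case (ii).
\end{proof}

\section{Consequences}
\label{sec3}

\subsection{The exotic variety}

Case (ii) of Theorem \ref{main} is a true exception. In \cite{Maccan1} this is shown by comparing $G_2/P_{\fl}$ with every flag variety of dimension five and Picard rank one. We read it from the tangent bundle instead.

\begin{proposition}
\label{exotic}
Let $G$ be of type $G_2$ and $p=2$. Then $X=G/P_{\fl}$ has dimension five and Picard group $\Z$, and its tangent bundle is not globally generated. In particular $X$ is not isomorphic to the quotient of any semisimple group by a reduced parabolic subgroup.
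\end{proposition}

\begin{proof}
Let $\fl=\Lie P^{\alpha_1}\oplus kX_{-\alpha_1}\oplus kX_{-\alpha_1-\alpha_2}$. This is the sum of the weight spaces of $\fg$ in which $\alpha_1$ has coefficient at least $-1$, so it is stable under $P^{\alpha_1}$. By \eqref{two} it is then a Lie subalgebra. Let $P\supset P^{\alpha_1}$ be its stabilizer, so that $\fp=\{x\in\fg:[x,\fl]\subset\fl\}$ contains $\fl$. We have $\fp\neq\fg$, because
\[
[X_{-3\alpha_1-\alpha_2},X_{\alpha_1}]=\pm X_{-2\alpha_1-\alpha_2}\notin\fl .
\]
Hence $P_{\red}=P^{\alpha_1}$, and Proposition \ref{G2} gives $P=P_{\fl}$ and $\fp=\fl$. In particular $\dim X=5$.

Since $G$ is simply connected, $\Pic X$ is the character group of $P$ (see \cite[Chapter 18]{Milne}). As $P$ is generated by $P^{\alpha_1}$ and unipotent subgroups, this group injects into the character group of $P^{\alpha_1}$, which is $\Z$. It is nonzero because $X$ is projective, so $\Pic X\simeq\Z$.

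By Lemma \ref{tangent}(a), the quotient of the $B$-module $T_oX$ by its submodule $\fg/\fl$ has the two weights $-2\alpha_1$ and $\lambda=-2\alpha_1-2\alpha_2$. Since $\lambda$ is the lower one, $T_oX$ has a one-dimensional quotient $k_\lambda$ as a $B$-module. The pull-back of the tangent bundle of $X$ to $G/B$ thus surjects onto the line bundle $G\times^Bk_\lambda$. On the Schubert curve attached to $\alpha_1$, this line bundle has degree
\[
-\langle\lambda,\alpha_1^\vee\rangle=2(2-3)<0 .
\]
So the tangent bundle of $X$ is not globally generated. For a homogeneous space with reduced stabilizer, by contrast, the Lie algebra of the group generates the tangent bundle.
\end{proof}

\subsection{Parabolics with maximal reduced part}

Finally we drop the faithfulness assumption and recover \cite[Propositions 3 and 4]{Maccan1}.

\begin{corollary}
Let $G$ be simple and let $P$ be a subgroup with $P_{\red}=P^\alpha$. Then one of the following holds:
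\begin{itemize}
\item $P=(\ker\varphi)P^\alpha$ for an isogeny $\varphi$ with source $G$;
\item $p=2$, the group $G$ is of type $G_2$, $\alpha=\alpha_1$, and $P$ is the preimage under $F^m$ of the subgroup $P_{\fh}$ or $P_{\fl}$ of $G^{(m)}$, for some $m\geq0$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose first that $G$ is of type $G_2$ and $p=2$. Let $m$ be the largest integer with $G_m\subset P$; it exists because $q_{-\alpha}$ is finite. Then $P/G_m$ does not contain the Frobenius kernel of $G^{(m)}$, so its Lie algebra is a proper subalgebra of $\Lie G^{(m)}$. If $P/G_m$ is reduced then $P=G_mP^\alpha$, and otherwise Proposition \ref{G2} applies to it.

In the other cases, let $K$ be the kernel of the action on $G/P$. It is finite because $G$ is simple. The simple group $G/K$ has the same Weyl group as $G$, so it is not of type $G_2$ if $p=2$. It acts faithfully on $G/P$ with stabilizer $P/K$. By Theorem \ref{subgroups} this stabilizer is reduced, hence equal to the image of $P^\alpha$. Therefore $P=KP^\alpha$.
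\end{proof}

\end{document}
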